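\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\SCC}{\mathsf{SCC}^{\mathrm{cof}}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\set}[2]{\{#1 \mid #2\}}
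\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\begin{center}
{\large INDESTRUCTIBILITY AND DESTRUCTIBILITY OF THE TREE PROPERTY\\ UNDER CHAIN CONDITION FORCING}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Let $\kappa^{<\kappa}=\kappa$ be infinite and let $\lambda>\kappa$ be weakly compact. We first prove that in the Mitchell model $V[\M(\kappa,\lambda)]$ every $\kappa^+$-cc forcing preserves the tree property at $\lambda=\kappa^{++}$. This answers a question of Honzik and Stejskalov\'a. The same method shows that under Martin's Maximum no ccc forcing adds an $\omega_2$-Aronszajn tree. We then prove that some hypothesis on the model is necessary. From a weakly compact cardinal we obtain a model of the tree property at $\omega_2$ over which every atomless ccc forcing, in particular a single Cohen real, adds an $\omega_2$-Aronszajn tree. For uncountable $\kappa$ we obtain a model in which the tree property at $\kappa^{++}$ holds and is destroyed by every $\kappa^+$-cc forcing which adds a dominating function on $\kappa$.
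\end{quote}

\section{Introduction}

For a regular uncountable cardinal $\lambda$, a \emph{$\lambda$-tree} is a tree of height $\lambda$ with levels of size less than $\lambda$. It is \emph{Aronszajn} if it has no cofinal branch, and the \emph{tree property} $\TP(\lambda)$ says that no $\lambda$-tree is Aronszajn. By the work of Mitchell and Silver \cite{Mitchell}, if $\kappa^{<\kappa}=\kappa$ and $\lambda>\kappa$ is weakly compact, then the Mitchell forcing $\M=\M(\kappa,\lambda)$ forces $\TP(\lambda)$ together with $\lambda=\kappa^{++}$, and the weakly compact cardinal is needed.

Honzik and Stejskalov\'a \cite[Theorem 3.2]{HS} showed that over $V[\M]$ the tree property at $\lambda$ survives the $\kappa^+$-cc forcings which belong to the Cohen submodel $V[\Add(\kappa,\lambda)]$. They asked whether it survives all $\kappa^+$-cc forcings of $V[\M]$. Our first main result is that it does (Theorem \ref{th:mitchell}). The proof does not lift an embedding through the $\kappa^+$-cc forcing. It rests on a $\mathsf{ZFC}$ theorem to the effect that a closed forcing cannot confine an Aronszajn tree of a $\kappa^+$-cc extension to small levels (Theorem \ref{th:envelope}). That theorem also shows that a strong form of Chang's Conjecture together with $\neg\mathsf{CH}$, and hence Martin's Maximum, implies $\TP(\omega_2)$ in all ccc extensions (Theorem \ref{th:scc}).

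The strongest statement one could hope for is that $\kappa^+$-cc forcings preserve $\TP(\kappa^{++})$ over every model. Our second main result refutes this for every $\kappa=\kappa^{<\kappa}$, again from a weakly compact cardinal (Theorem \ref{th:destroy}). For $\kappa=\omega$ the failure is as extensive as possible: $\TP(\omega_2)$ holds in our model, and every atomless ccc forcing destroys it. So both extremes, that no ccc forcing destroys $\TP(\omega_2)$ and that all atomless ones do, are consistent with $\TP(\omega_2)$ relative to the optimal large cardinal.

Let us compare these results with earlier work. Unger \cite{Unger} proved indestructibility over $V[\M(\omega,\lambda)]$ for ccc forcings of size $\omega_1$. The extension of the theorem in \cite{HS} was left open even for $\kappa^+$-Knaster forcings, see \cite{HS2}. Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS} proved that under the guessing model principle, a consequence of $\mathsf{PFA}$, Cohen reals add no $\omega_2$-Aronszajn trees. They list as open whether one Cohen real can ever add such a tree. Theorem \ref{th:scc} strengthens the theorem of Torres-P\'erez and Wu \cite{TW}, who derived $\TP(\omega_2)$ from the same hypotheses. As for destructibility, Rinot \cite{Rinot} and Hayut and Magidor \cite{HM} showed that small forcings can add Aronszajn trees at successors of singular cardinals. Recently Lambie-Hanson and Stejskalov\'a \cite{LS} showed that a ccc forcing can destroy the guessing model principle. They record that for $\TP(\omega_2)$ neither indestructibility under all ccc forcings nor destructibility by some ccc forcing was known to be consistent.

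\subsection{Limits on the classes of forcings}\label{sec:ex}

Two examples explain the classes of forcings in our theorems.

\medskip\noindent{\bf Example 1.} In Theorem \ref{th:mitchell}, $\kappa^+$-cc cannot be weakened to $\kappa^{++}$-cc. By \cite[Example 1]{HS}, some $\kappa^+$-distributive $\kappa^{++}$-cc forcing adds a special $\kappa^{++}$-Aronszajn tree over $V[\M]$.

\medskip\noindent{\bf Example 2.} If $\kappa^{<\kappa}=\kappa$ is uncountable, then every forcing $\Q$ of size less than $\kappa$ preserves $\TP(\kappa^{++})$. Indeed, let $\dot T$ name a $\kappa^{++}$-tree. Modulo forced equality there are at most $(\kappa^+)^{|\Q|}=\kappa^+$ names for nodes on a given level. These names form a $\kappa^{++}$-tree, and a cofinal branch through it names a cofinal branch through $\dot T$. So for uncountable $\kappa$, Theorem \ref{th:destroy} cannot include all atomless $\kappa^+$-cc forcings.

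\section{Preliminaries}

Throughout, $\kappa$ is an infinite cardinal with $\kappa^{<\kappa}=\kappa$, and $\mu=\kappa^+$. A forcing is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. A $\mu$-cc forcing may singularize or collapse $\kappa$, so the letters $\kappa,\mu,\lambda$ keep their ground model values in generic extensions. Such a forcing preserves the regularity of $\mu$ and $\mu^+$, and it preserves stationary subsets of $\mu$.

\subsection{Mitchell forcing and a variant}

Let $\lambda>\kappa$ be Mahlo. A condition in $\M=\M(\kappa,\lambda)$ is a pair $(p^0,p^1)$. Here $p^0\in\Add(\kappa,\lambda)$, and $p^1$ assigns to at most $\kappa$ many $\alpha<\lambda$ an $\Add(\kappa,\alpha)$-name for a condition in $\Add(\mu,1)$. We put $(p^0,p^1)\le(q^0,q^1)$ if $p^0\le q^0$, $\dom(p^1)\supseteq\dom(q^1)$, and $p^0\rest\alpha\Vdash p^1(\alpha)\le q^1(\alpha)$ for all $\alpha\in\dom(q^1)$.

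In Section \ref{sec:destroy} we use a variant $\R$, of the type introduced by Abraham \cite{Abraham} and used in \cite{CF,Unger}. It is the forcing of \cite[Definition 2.3]{HS} with a fixed function in place of the Laver function. Thus the Cohen coordinates are indexed by successor ordinals, $\dom(p^1)$ consists of successor cardinals, and there is a third component $p^2$. This component assigns to at most $\kappa$ many Mahlo cardinals $\alpha\in(\kappa,\lambda)$ an $\R_\alpha$-name for a condition in $\Add(\alpha,1)$, and these names are compared using the restriction of the condition to $\R_\alpha$. Subscripts denote truncations.

We use the following standard properties, see \cite{Abraham} and \cite[Section 2.1]{HS}.

\begin{Fact}\label{f:mitchell}
Both $\M$ and $\R$ are $\lambda$-cc and may be taken to be subsets of $V_\lambda$. They add no sequences of length less than $\kappa$, preserve $\mu$, and force $2^\kappa=2^\mu=\mu^+=\lambda$. Let $\alpha\in(\kappa,\lambda)$ be Mahlo.
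\begin{enumerate}
\item[(i)] In $V[\M_\alpha]$, the quotient $\M/\M_\alpha$ is a projection of a product $R^0\times R^1$, where $R^0$ has the form $\Add(\kappa,\theta)$ and $R^1$ is $\mu$-closed.
\item[(ii)] $\R_{\alpha+1}$ is equivalent to $\R_\alpha*\Add(\alpha,1)$, and in $V[\R_{\alpha+1}]$ the quotient $\R/\R_{\alpha+1}$ is a projection of a product of the same kind.
\end{enumerate}
\end{Fact}

If $\lambda$ is weakly compact and $X\in H(\lambda^+)$, there is an elementary $j:M\to N$ with critical point $\lambda$, where $M$ and $N$ are transitive models of $\mathsf{ZFC}^-$ closed under sequences of length less than $\lambda$, and $X,V_\lambda\in M$. We call $j$ a \emph{weakly compact embedding}. If $G$ is generic for a $\lambda$-cc forcing in $M\cap N$, then $M[G]$ and $N[G]$ have the same closure in $V[G]$. See \cite{Cummings} for these facts.

\subsection{Branches}

The first item below is due to Kurepa, see \cite[Proposition 7.9]{Kanamori}. The second is the branch lemma used in the usual proof of Mitchell's theorem, see \cite{Abraham} or \cite[Section 2.3]{HS}.

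\begin{Fact}\label{f:branch}
\begin{enumerate}
\item[(i)] If $\nu$ is regular, then every tree of height $\nu^+$ with levels of size less than $\nu$ has a cofinal branch.
\item[(ii)] If $2^\kappa\ge\mu^+$ and $R$ is $\mu$-closed, then $\Add(\kappa,\theta)\times R$ adds no cofinal branch to a $\mu^+$-Aronszajn tree.
\end{enumerate}
\end{Fact}

\subsection{A colouring}

The next lemma is a form of Todor\v{c}evi\'c's square-bracket theorem \cite{Todorcevic}. We include the proof because we need the colouring to lie in the ground model, and because $\kappa$ need not remain a cardinal.

\begin{lemma}\label{lm:onto}
There are functions $\pi_\eta:\eta\to\kappa$, for $\eta<\mu$, such that the following holds in every $\mu$-cc extension: for every unbounded $I\sub\mu$ there is $\eta<\mu$ with $\pi_\eta''(I\cap\eta)=\kappa$.
\end{lemma}

\begin{proof}
Fix distinct $x_i\in{}^\kappa2$ for $i<\mu$, injections $c_\eta:\eta\to\kappa$ for $\eta<\mu$, and disjoint stationary sets $E_k\sub\mu$, for $k<\kappa$, consisting of ordinals of cofinality $\kappa$. Let $\Delta(i,\eta)$ be the first place where $x_i$ and $x_\eta$ differ. For $i<\eta$, consider the least $\zeta\in[i,\eta)$ with $c_\eta(\zeta)\le\Delta(i,\eta)$. Put $\pi_\eta(i)=k$ if $\zeta$ exists and belongs to $E_k$, and put $\pi_\eta(i)=0$ if there is no such $k$.

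Now work in the extension and let $I$ be given. For $s\in({}^{<\kappa}2)^V$ let $I_s=\set{i\in I}{s\sub x_i}$. There are fewer than $\mu$ such sets. After removing an initial segment of $I$, we may therefore assume that each $I_s$ is empty or unbounded. For every $k$ choose $\delta_k\in E_k$ which is a limit point of all nonempty $I_s$, and choose $\eta\in I$ above all $\delta_k$.

Fix $k$ and write $\delta=\delta_k$. The set $I_{x_\eta\rest c_\eta(\delta)}$ contains $\eta$, so it contains some $i'\neq\eta$. Let $\nu=\Delta(i',\eta)$ and $s=x_{i'}\rest(\nu+1)$. Then $\nu\ge c_\eta(\delta)$ and $I_s\ne\emptyset$. In $V$, the set $\set{\zeta<\delta}{c_\eta(\zeta)\le\nu}$ has size less than $\kappa=\mathrm{cf}(\delta)$, so it is bounded in $\delta$. Take $i\in I_s\cap\delta$ above it. Then $\Delta(i,\eta)=\nu$, and $\delta$ is the least $\zeta\ge i$ with $c_\eta(\zeta)\le\nu$. Hence $\pi_\eta(i)=k$.
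\end{proof}

\section{Indestructibility under all $\kappa^+$-cc forcings}

\subsection{Envelopes}\label{sec:env}

In this subsection $\lambda=\mu^+$, the forcing $\Q$ is $\mu$-cc, and $\dot T$ is a $\Q$-name for a $\lambda$-tree. We always arrange that level $\alpha$ of a $\lambda$-tree is $\{\alpha\}\times\nu$ for some ordinal $0<\nu\le\mu$. If $t$ is a node of height at least $\alpha$, we write $t(\alpha)$ for the unique $\xi$ with $(\alpha,\xi)\le_T t$.

\begin{definition}
A \emph{pattern} is a partial function $e$ from $\lambda$ to $\mu$ of size less than $\mu$. A node $t$ \emph{obeys} $e$ if, for all $\alpha\in\dom(e)$, the height of $t$ is at least $\alpha$ and $t(\alpha)<e(\alpha)$. A pattern in the ground model is \emph{admissible} if $1_\Q$ forces that some node of $\dot T$ obeys it.

An \emph{envelope} for $\dot T$ is a function $f:\lambda\to\mu$ in a generic extension such that every ground model pattern $e\sub f$ is admissible.
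\end{definition}

Admissibility is always computed in the ground model.

\begin{theorem}\label{th:envelope}
Assume $2^\kappa\ge\lambda$ and that $\Q$ forces $\dot T$ to be Aronszajn. Then no $\mu$-closed forcing adds an envelope for $\dot T$.
\end{theorem}

\begin{proof}
Suppose otherwise. Passing below a condition, we get a $\mu$-closed forcing $R$ and an $R$-name $\dot f$ forced to be an envelope. We first show that ground model functions fail to be envelopes, in a strong sense.

\begin{Claim}\label{cl:ground}
For every $F:\lambda\to\mu$ there is $a\sub\lambda$ of size $\kappa$ such that $1_\Q$ forces that no node obeys $F\rest a$.
\end{Claim}

\begin{proof}
Work in an extension by $\Q$, and call a subset of $\lambda$ small if it has size less than $\mu$. Suppose that for every small $a$ some node obeys $F\rest a$. Let $S$ be the set of those $s\in T$ such that for every small $a$ some $t\ge_Ts$ obeys $F\rest a$. Then $S$ is downward closed, and its level $\alpha$ is included in $\{\alpha\}\times F(\alpha)$.

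This level is nonempty. Otherwise, choose for each node $s\in\{\alpha\}\times F(\alpha)$ a small $a_s$ witnessing $s\notin S$. Some node obeys $F$ on the small set $\{\alpha\}\cup\bigcup_sa_s$. It lies above one of these nodes $s$, contrary to the choice of $a_s$. So $S$ has a cofinal branch by Fact \ref{f:branch}(i), which is impossible.

Hence there is a name $\dot a$ for a small set such that no node obeys $F\rest\dot a$. By the $\mu$-cc, $\dot a$ is forced to be included in a ground model set $a$ of size $\kappa$, and this set is as required.
\end{proof}

The next claim says that at most $\kappa$ nodes on a level suffice for all patterns which can occur below that level. Its proof adapts Silver's splitting argument, in the form given to it in \cite{JS} and \cite[Lemma 6]{Unger}.

\begin{Claim}\label{cl:pin}
There are $q\in\Q$ and $r\in R$ such that for every $\delta<\lambda$ there is $\xi<\mu$ with the following property. If $e$ is a pattern, $\dom(e)\sub\delta$, and some $r'\le r$ forces $e\sub\dot f$, then $q$ forces that some node in $\{\delta\}\times\xi$ obeys $e$.
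\end{Claim}

\begin{proof}
Call $(q,r_0,r_1)\in\Q\times R\times R$ \emph{separated} if there are patterns $e_0,e_1$ such that $r_l\Vdash e_l\sub\dot f$ for $l<2$, and $q$ forces that no node obeys both $e_0$ and $e_1$. We show that the separated triples are not dense.

Assume they are. Then every $r\in R$ has extensions $r_0,r_1$ such that $(1_\Q,r_0,r_1)$ is separated. To see this, recursively choose separated triples $(q^\nu,r_0^\nu,r_1^\nu)$ such that the $q^\nu$ are pairwise incompatible and both sequences $\langle r^\nu_0\rangle$ and $\langle r^\nu_1\rangle$ decrease below $r$. By density and closure we can continue until the $q^\nu$ form a maximal antichain, which happens before stage $\mu$. Let $r_0,r_1$ be lower bounds of the two sequences. The unions of the corresponding witnessing patterns show that $(1_\Q,r_0,r_1)$ is separated.

We can thus build conditions $r_\sigma$ for $\sigma\in{}^{<\kappa}2$, decreasing along branches, such that each triple $(1_\Q,r_{\sigma\cat0},r_{\sigma\cat1})$ is separated, with witnesses $e_{\sigma\cat0}$ and $e_{\sigma\cat1}$. As $2^{<\kappa}=\kappa$, the domains of all these patterns are included in some $\delta<\lambda$. For $x\in{}^\kappa2$ let $e_x=\bigcup_{\nu<\kappa}e_{x\rest(\nu+1)}$. Some lower bound of $\seq{r_{x\rest\nu}}{\nu<\kappa}$ decides $\dot f(\delta)$, so $e_x$ extends to an admissible pattern with $\delta$ in its domain. It is therefore forced that each $e_x$ is obeyed by a node on level $\delta$. No node obeys two of these patterns. So level $\delta$ has size at least $\lambda$, a contradiction.

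Fix $(q,r_0,r)$ with no separated extension. Given $\delta$, choose $r_0'\le r_0$ and $\xi$ with $r_0'\Vdash\dot f(\delta)=\xi$. Let $e$ and $r'$ be as in the claim. No triple $(q',r_0',r')$ with $q'\le q$ is separated, so $q$ forces that some node obeys both $\{(\delta,\xi)\}$ and $e$. The node below it on level $\delta$ is as required.
\end{proof}

Fix $q$ and $r$ from Claim \ref{cl:pin} and $\seq{\pi_\eta}{\eta<\mu}$ from Lemma \ref{lm:onto}. In the ground model we build, simultaneously for all $i<\mu$, decreasing sequences $\seq{r^i_\eta}{\eta<\mu}$ in $R$. Let $r^i_0=r$, and take lower bounds at limit stages.

Suppose the conditions $r^i_\eta$ are given. For $i<\eta$ and $\alpha<\lambda$, choose $r^i_{\eta,\alpha}\le r^i_\eta$ and $v^i_\eta(\alpha)<\mu$ such that $r^i_{\eta,\alpha}\Vdash\dot f(\alpha)=v^i_\eta(\alpha)$. Put
\begin{equation}\label{eq:F}
F_\eta(\alpha)=\sup_{i<\eta}v^i_\eta(\alpha)<\mu.
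\end{equation}
By Claim \ref{cl:ground} there is $a_\eta=\set{\alpha_{\eta,k}}{k<\kappa}$ such that
\begin{equation}\label{eq:no}
1_\Q\Vdash\text{no node obeys }F_\eta\rest a_\eta.
\end{equation}
For $i<\eta$ let $r^i_{\eta+1}=r^i_{\eta,\alpha}$, where $\alpha=\alpha_{\eta,\pi_\eta(i)}$. For $i\ge\eta$ let $r^i_{\eta+1}=r^i_\eta$. This completes the construction.

For $i,\zeta<\mu$ let
\[
e^i_\zeta=\set{(\alpha,v^i_\eta(\alpha))}{i<\eta<\zeta\text{ and }\alpha=\alpha_{\eta,\pi_\eta(i)}}.
\]
The condition $r^i_\zeta$ forces $e^i_\zeta\sub\dot f$, so $e^i_\zeta$ is a pattern. These patterns increase with $\zeta$. Choose $\delta<\lambda$ which includes $a_\eta$ for all $\eta<\mu$, and let $\xi$ be given by Claim \ref{cl:pin} for $\delta$.

Now force with $\Q$ below $q$. Each $e^i_\zeta$ is obeyed by one of the fewer than $\mu$ nodes in $\{\delta\}\times\xi$. As $\mu$ is regular, for every $i$ one of these nodes obeys $e^i_\zeta$ for unboundedly many $\zeta$, and hence for all $\zeta$. For the same reason, a single node $t$ does this for all $i$ in an unbounded set $I\sub\mu$.

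By Lemma \ref{lm:onto} there is $\eta$ with $\pi_\eta''(I\cap\eta)=\kappa$. Given $k<\kappa$, take $i\in I\cap\eta$ with $\pi_\eta(i)=k$. Since $t$ obeys $e^i_{\eta+1}$, we get from (\ref{eq:F}) that
\[
t(\alpha_{\eta,k})<v^i_\eta(\alpha_{\eta,k})\le F_\eta(\alpha_{\eta,k}).
\]
So $t$ obeys $F_\eta\rest a_\eta$, which contradicts (\ref{eq:no}).
\end{proof}

To produce envelopes we use the following function. By the $\mu$-cc, for all $\alpha<\delta<\lambda$ there is $d(\alpha,\delta)<\mu$ such that $1_\Q$ forces $t(\alpha)<d(\alpha,\delta)$ for the node $t=(\delta,0)$. We call $d$ a \emph{bounding function} for $\dot T$. A pattern $e$ is admissible whenever
\begin{equation}\label{eq:d}
\text{there is }\delta<\lambda\text{ with }\dom(e)\sub\delta\text{ and }d(\alpha,\delta)\le e(\alpha)\text{ for all }\alpha\in\dom(e).
\end{equation}

\subsection{The Mitchell model}

We can now answer question Q1 of \cite{HS}.

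\begin{theorem}\label{th:mitchell}
Let $\kappa^{<\kappa}=\kappa$ be infinite, let $\lambda>\kappa$ be weakly compact, and let $G$ be $\M(\kappa,\lambda)$-generic. Then $\TP(\lambda)$ holds in every extension of $V[G]$ by a forcing which is $\kappa^+$-cc in $V[G]$.
\end{theorem}

\begin{proof}
Otherwise, passing below a condition, there is in $V[G]$ a $\mu$-cc forcing $\Q$ which forces some $\dot T$ to be a $\lambda$-Aronszajn tree. Let $d\in V[G]$ be a bounding function for $\dot T$, and let $\dot d\sub V_\lambda$ be an $\M$-name for it. Fix in $V$ a weakly compact embedding $j:M\to N$ with $\M,\dot d\in M$.

We have $j(\M)_\lambda=\M$. In $N[G]$, let $R^0\times R^1$ project onto $j(\M)/G$ as in Fact \ref{f:mitchell}(i). By the closure of $N[G]$, it is also true in $V[G]$ that $R^0$ is a Cohen forcing at $\kappa$ and that $R^1$ is $\mu$-closed. Let $H^0\times H^1$ be generic for the product over $V[G]$, and let $H$ be the induced generic for $j(\M)/G$. Then $j$ lifts to
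\[
j:M[G]\to N[G][H].
\]
The map $\alpha\mapsto j(d)(\alpha,\lambda)$ is a function from $\lambda$ to $\mu$ in $V[G][H^1][H^0]$. Since $R^0$ is $\mu$-cc in $V[G][H^1]$, there is $f:\lambda\to\mu$ in $V[G][H^1]$ with
\[
j(d)(\alpha,\lambda)\le f(\alpha)\quad\text{for all }\alpha<\lambda.
\]

Let $e\in V[G]$ be a pattern with $e\sub f$. Then $e\in M[G]$ and $j(e)=e$. In $N[G][H]$, the ordinal $\delta=\lambda$ witnesses (\ref{eq:d}) for $e$, $j(d)$ and $j(\lambda)$. By elementarity, (\ref{eq:d}) holds for $e$, $d$ and $\lambda$, so $e$ is admissible.

Thus the $\mu$-closed forcing $R^1$ adds an envelope for $\dot T$ over $V[G]$. As $2^\kappa=\lambda$ in $V[G]$, this contradicts Theorem \ref{th:envelope}.
\end{proof}

\begin{remark}
The proof also works for the model of \cite[Theorem 4.7]{HS}, using a supercompact embedding for which the image of the Laver function is trivial at $\lambda$. Items (a) and (b) of that theorem can therefore be replaced by the class of all $\kappa^+$-cc forcings.
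\end{remark}

\subsection{Some applications}

\subsubsection{Prikry forcing with collapses}

Question Q2 of \cite{HS} concerns Prikry forcing with interleaved collapses, whose guiding generic may exist only in $V[\M]$. This forcing has $\kappa$ many stems, and conditions with the same stem are compatible, so it is $\kappa^+$-cc. By Theorem \ref{th:mitchell} it preserves $\TP(\lambda)$, whichever measure and guiding generic of $V[\M]$ are used. If it turns $\kappa$ into $\aleph_\omega$, we get $\TP(\aleph_{\omega+2})$ with no analysis of its quotients.

\subsubsection{Strong Chang's Conjecture and Martin's Maximum}

The principle $\SCC$ states the following for all sufficiently large regular $\theta$ and all well-orders $\lhd$ of $H(\theta)$. If $K\prec(H(\theta),\in,\lhd)$ is countable and $\alpha<\omega_2$, then there is a countable $K'\prec(H(\theta),\in,\lhd)$ with $K\sub K'$, $K'\cap\omega_1=K\cap\omega_1$ and $\sup(K'\cap\omega_2)>\alpha$. It follows from the semiproperness of Namba forcing \cite[Chapter XII]{Shelah}. Martin's Maximum implies this semiproperness as well as $2^\omega=\omega_2$ \cite{FMS}. See \cite{Cox} for a survey.

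\begin{theorem}\label{th:scc}
Assume $\SCC$ and $\neg\mathsf{CH}$. Then $\TP(\omega_2)$ holds in every ccc extension. In particular, this follows from Martin's Maximum.
\end{theorem}

\begin{proof}
Let $\Q$ be ccc, let $\dot T$ name an $\omega_2$-tree, and let $d$ be a bounding function for $\dot T$. By Theorem \ref{th:envelope}, it suffices to add an envelope by an $\omega_1$-closed forcing.

Fix a countable $K_0\prec(H(\theta),\in,\lhd)$ with $d\in K_0$, and let $\xi=K_0\cap\omega_1$. For $\alpha<\beta<\omega_2$, use the ccc to find $d^*(\alpha,\beta)<\omega_1$ which is forced to exceed $s(\alpha)$ for every node $s\in\{\beta\}\times\xi$.

Let $R$ consist of the countable $K\prec(H(\theta),\in,\lhd)$ with $K_0\sub K$ and $K\cap\omega_1=\xi$, ordered by reverse inclusion. It is $\omega_1$-closed. Let $H$ be $R$-generic and put $A=\omega_2^V\cap\bigcup H$. By $\SCC$, the set $A$ is unbounded in $\omega_2^V$. Any $\beta<\delta$ in $A$ belong to a common $K\in H$, so $d(\beta,\delta)<\xi$. Define
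\[
f(\alpha)=d^*(\alpha,\alpha^*),\quad\text{where }\alpha^*=\min(A\setminus(\alpha+1)).
\]

Let $e\sub f$ be a ground model pattern. Its domain is bounded in $\omega_2^V$, so there is $\delta\in A$ above $\alpha^*$ for all $\alpha\in\dom(e)$. For each such $\alpha$, the predecessor of $(\delta,0)$ on level $\alpha^*$ is forced to lie in $\{\alpha^*\}\times\xi$. Hence $(\delta,0)$ is forced to obey $e$, and $f$ is an envelope.
\end{proof}

\section{Destructibility}\label{sec:destroy}

A function $z:\kappa\to\kappa$ is \emph{dominating} over a model if for every $F:\kappa\to\kappa$ in that model, $F(\nu)\le z(\nu)$ holds for all sufficiently large $\nu<\kappa$. In this section we prove the following theorem.

\begin{theorem}\label{th:destroy}
Let $\kappa^{<\kappa}=\kappa$ be infinite and let $\lambda>\kappa$ be weakly compact. There is a generic extension, with the same cardinals up to $\kappa^+$, in which $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^{++}=\lambda$ and $\TP(\lambda)$ hold, and moreover:
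\begin{enumerate}
\item[(i)] If $\kappa=\omega$, then every atomless ccc forcing adds an $\omega_2$-Aronszajn tree.
\item[(ii)] If $\kappa>\omega$, then every $\kappa^+$-cc forcing which adds a dominating function from $\kappa$ to $\kappa$ adds a $\lambda$-Aronszajn tree.
\end{enumerate}
\end{theorem}

Item (ii) applies, for instance, to Hechler forcing at $\kappa$, which is $\kappa$-closed and $\kappa^+$-cc.

We use a Boolean-valued version of Kunen's forcing for adding a homogeneous tree \cite{Kunen}. As in \cite{HM}, what is added is only a name for an Aronszajn tree. The name is a tree $\T$ with levels of size $\lambda$, and each level shrinks to size at most $\mu$ when it is evaluated at a suitable new function. Forcing with $\T$ gives a model of the tree property. The main task is to show that $\T$ adds no cofinal branch to a $\lambda$-Aronszajn tree.

\subsection{The preparation}

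The following is a weakly compact version of the argument for directed closed forcings in \cite{Unger} and \cite[Theorem 4.7]{HS}.

\begin{lemma}\label{lm:prep}
Let $\lambda>\kappa$ be weakly compact and let $G$ be $\R$-generic. Then in $V[G]$, the forcing $\Add(\lambda,1)$ forces $\TP(\lambda)$.
\end{lemma}

\begin{proof}
Let $g$ be $\Add(\lambda,1)$-generic over $V[G]$, and suppose $U\in V[G][g]$ is a $\lambda$-Aronszajn tree. Take in $V$ a weakly compact embedding $j:M\to N$ such that $M$ contains the forcing and a name for $U$. By Fact \ref{f:mitchell}(ii), $G*g$ is generic for $j(\R)_{\lambda+1}$, and in $N[G][g]$ the remaining quotient is a projection of some $R^0\times R^1$. The model $N[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. So in $V[G][g]$, too, $R^0$ is a Cohen forcing at $\kappa$ and $R^1$ is $\mu$-closed.

Force with this product over $V[G][g]$, let $H$ be the induced generic for the quotient, and lift $j$ to $j:M[G]\to N[G][g][H]$. The function $\bigcup g$ is a condition in $j(\Add(\lambda,1))$ below every element of $j''g$. Forcing below it, we lift $j$ to $M[G][g]$. A node on level $\lambda$ of $j(U)$ then gives a cofinal branch through $U$. The last forcing is $j(\lambda)$-closed in $N[G][g][H]$, so the branch belongs to $N[G][g][H]$. Thus $R^0\times R^1$ adds a cofinal branch to $U$, contradicting Fact \ref{f:branch}(ii).
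\end{proof}

From now on our ground model is $W=V[G]$, where $2^\kappa=2^\mu=\mu^+=\lambda$.

\subsection{A Boolean algebra}

Call a function $z$ in a set-generic extension of $W$ \emph{active} if
\begin{itemize}
\item $\kappa=\omega$, $z:\mu\to2$ and $z\notin W$, or
\item $\kappa>\omega$ and $z:\kappa\to\kappa$ is dominating over $W$.
\end{itemize}
In $W$, form propositional formulas from the atoms ``$z(\nu)=\xi$'', using negations and disjunctions of at most $\mu$ formulas. There are $\lambda$ such formulas. Identify two of them if every forcing forces that they have the same truth value at every active $z$.

The quotient is a Boolean algebra $\B\in W$ of size at most $\lambda$. We have $0\ne1$, since some forcing adds an active function. Any at most $\mu$ elements have a join, given by their disjunction. We write $[\varphi]$ for the class of $\varphi$. Every active $z$ gives a homomorphism $a\mapsto a^z$ from $\B$ to $\{0,1\}$ which preserves these joins.

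\begin{lemma}\label{lm:decompose}
Let $\U$ be an ultrafilter on $\B$ in a generic extension of $W$ with no new $\mu$-sequences of elements of $W$. Then $W$ contains a nondecreasing sequence $\seq{a_\nu}{\nu<\kappa}$ in $\B$ with join $1$ such that no $a_\nu$ is in $\U$.
\end{lemma}

\begin{proof}
Suppose $\kappa=\omega$. Define $F:\omega_1\to2$ by requiring $[z(\nu)=F(\nu)]\in\U$. Then $F\in W$. Let $b_\nu\in\B$ say that $\nu$ is the first place where $z$ differs from $F$. The $b_\nu$ are pairwise disjoint and lie outside $\U$. Their join is $1$, since $F$ is not active. So the sets $A$ with $\bigvee_{\nu\in A}b_\nu\in\U$ form a nonprincipal ultrafilter on $\omega_1$. It is not countably complete, so $\omega_1$ is the union of an increasing sequence $\seq{A_n}{n<\omega}$ of sets outside it. This sequence is in $W$, and we put $a_n=\bigvee_{\nu\in A_n}b_\nu$.

Suppose $\kappa>\omega$. If for some $\nu$ no term of $\seq{[z(\nu)<\xi]}{\xi<\kappa}$ is in $\U$, then this sequence works. Otherwise there is $F:\kappa\to\kappa$, necessarily in $W$, with $[z(\nu)<F(\nu)]\in\U$ for all $\nu$. Put $a_\nu=\bigwedge_{\nu\le\nu'<\kappa}[z(\nu')\ge F(\nu')]$. No $a_\nu$ is in $\U$, and the join is $1$ because active functions are dominating.
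\end{proof}

\subsection{The forcing}

We work in $W$ with sequences $t\in{}^\gamma\B$, where $\gamma<\lambda$. For an active $z$ let $t^z=\seq{t(\alpha)^z}{\alpha<\gamma}\in{}^\gamma2$. For $a\in\B$, write $s=_at$ if $s$ and $t$ have the same length and $s(\alpha)\wedge a=t(\alpha)\wedge a$ for all $\alpha$. We use two operations.

\emph{Splicing.} If $s$ has length $\alpha\le\gamma$, then $s*t=s\cup t\rest[\alpha,\gamma)$. For $Y\sub{}^\gamma\B$, let $\spl(Y)$ be the closure of $Y$ under the operations $(s,t)\mapsto(s\rest\alpha)*t$ for $\alpha<\gamma$.

\emph{Mixing.} Let $c_\nu\in\B$, for $\nu<\kappa$, be pairwise disjoint with join $1$, where some $c_\nu$ may be $0$. The \emph{mixture} of sequences $t_\nu\in{}^\gamma\B$ along the $c_\nu$ is the unique $t$ with $t=_{c_\nu}t_\nu$ for all $\nu$. It is given by $t(\alpha)=\bigvee_\nu(c_\nu\wedge t_\nu(\alpha))$.

Let $\cl(Y)$ be the set of all mixtures of elements of $\spl(Y)$. By passing to common refinements of partitions, we see that $\cl(Y)$ is closed under both operations. Writing $Y\rest\beta=\set{t\rest\beta}{t\in Y}$, we have $\cl(Y)\rest\beta=\cl(Y\rest\beta)$. An active $z$ gives value $1$ to exactly one $c_\nu$, so
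\begin{equation}\label{eq:eval}
\set{t^z}{t\in\cl(Y)}=\set{t^z}{t\in\spl(Y)}.
\end{equation}

\begin{definition}
A condition in $\bS$ is a set $L=\cl(Y)$, where $\emptyset\ne Y\sub{}^\gamma\B$, $|Y|\le\mu$ and $\gamma<\lambda$. We call $\gamma$ the \emph{height} of $L$. We put $L'\le L$ if $L'$ has height at least $\gamma$ and $L'\rest\gamma=L$.
\end{definition}

Closure under splicing gives:
\begin{equation}\label{eq:splice}
\text{if }L'\le L,\ s\in L\text{ and }t\in L',\text{ then }s*t\in L'.
\end{equation}

\begin{lemma}\label{lm:extend}
\begin{enumerate}
\item[(i)] Let $L\in\bS$ and $\emptyset\neq Z\sub{}^\beta\B$, where $\beta<\lambda$ and $|Z|\le\mu$. Then some $L'\le L$ contains $t\cat w$ for all $t\in L$ and $w\in Z$.
\item[(ii)] Let $\eta<\lambda$ be a limit ordinal, and let $\seq{L_i}{i<\eta}$ be decreasing, with strictly increasing heights $\gamma_i$ whose supremum is $\gamma$. Let $\emptyset\ne Y\sub{}^\gamma\B$ have size at most $\mu$, and assume $Y\rest\gamma_i\sub L_i$ for all $i$. Then the $L_i$ have a lower bound $L\supseteq Y$ such that for every active $z$ and every $t\in L$, there is $y\in Y$ for which $t^z$ and $y^z$ agree on a tail of $\gamma$.
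\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $L=\cl(Y)$ with $|Y|\le\mu$, take $L'=\cl(\set{y\cat w}{y\in Y,\,w\in Z})$, and use (\ref{eq:splice}).

(ii) Write $L_i=\cl(Y_i)$ with $|Y_i|\le\mu$. Let
\[
Y'=Y\cup\set{s*y}{i<\eta,\ s\in Y_i,\ y\in Y}
\]
and $L=\cl(Y')$. By (\ref{eq:splice}) we have $Y_i\sub Y'\rest\gamma_i\sub L_i$, so $L\rest\gamma_i=L_i$. Every element of $\spl(Y')$ agrees on a tail with an element of $Y$, so the last assertion follows from (\ref{eq:eval}).
\end{proof}

Let $S$ be $\bS$-generic over $W$. It contains exactly one condition of each height below $\lambda$. Let $\T=\bigcup S$, viewed as a forcing in which longer sequences are stronger.

The pairs $(L,t)$ with $t\in L$ form a dense subset of $\bS*\dot\T$ of size $\lambda$. This subset is $\lambda$-closed: apply Lemma \ref{lm:extend}(ii) with $Y=\{\bigcup_it_i\}$. By Lemma \ref{lm:extend}(i) it is separative, and each of its elements has $\lambda$ many pairwise incompatible extensions. By the standard characterization of Cohen forcing (see \cite[Section 14]{Cummings}),
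\begin{equation}\label{eq:add}
\bS*\dot\T\text{ is equivalent to }\Add(\lambda,1).
\end{equation}
In particular, $\bS$ and $\bS*\dot\T$ preserve cardinals and add no $\mu$-sequences of elements of $W$.

\subsection{The tree property holds}

\begin{lemma}\label{lm:tp}
$\TP(\lambda)$ holds in $W[S]$.
\end{lemma}

\begin{proof}
Suppose $U$ is a $\lambda$-Aronszajn tree in $W[S]$. By Lemma \ref{lm:prep} and (\ref{eq:add}), there is a $\T$-name $\dot b$ for a cofinal branch through $U$. Let $\dot b(\beta)$ name its node on level $\beta$.

Work in $W[S]$. Say that $t_0,t_1\in\T$ \emph{diverge at $\beta$} if they decide $\dot b(\beta)$ in different ways. For $a\in\B$, call $t\in\T$ \emph{$a$-rigid} if no extensions $t_0,t_1$ of $t$ with $t_0=_at_1$ diverge at any level. This property persists when $t$ is extended or $a$ is increased. Every $t$ is $1$-rigid. No $t$ is $0$-rigid, since such a $t$ would decide all of $\dot b$.

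\begin{Claim}\label{cl:rigid}
There are $t^*\in\T$ and a nondecreasing sequence $\seq{a_\nu}{\nu<\kappa}\in W$ with join $1$ such that no extension of $t^*$ is $a_\nu$-rigid for any $\nu<\kappa$.
\end{Claim}

\begin{proof}
We first check that if $t$ is both $a$-rigid and $a'$-rigid, then it is $(a\wedge a')$-rigid. Suppose that extensions $t_0=_{a\wedge a'}t_1$ of $t$ diverge at $\beta$. Let $t_2\in\T$ be the mixture which equals $t_0$ on $a$ and $t_1$ on $\neg a$. Then $t_2$ extends $t$, $t_2=_at_0$ and $t_2=_{a'}t_1$. Choose an extension $u$ of $t_2$ which decides $\dot b(\beta)$. By (\ref{eq:splice}), $t_0*u$ and $t_1*u$ are in $\T$, and one of them diverges from $u$ at $\beta$. But $t_0*u=_au$ and $t_1*u=_{a'}u$, a contradiction.

It follows that if $g$ is $\T$-generic, then the set of those $a$ for which some $t\in g$ is $a$-rigid is a proper filter on $\B$. Extend it to an ultrafilter in $W[S][g]$, and let $\seq{a_\nu}{\nu<\kappa}$ be given by Lemma \ref{lm:decompose}. Some $t^*\in g$ forces that no $a_\nu$ is in the filter, and this $t^*$ is as required.
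\end{proof}

Return to $W$. Fix names for $U$ and $\dot b$, and a condition $L^*$ which forces our assumptions about them together with the conclusion of Claim \ref{cl:rigid} for these particular $t^*$ and $a_\nu$. Extending $L^*$ and $t^*$, we may assume $t^*\in L^*$.

We will build $2^\kappa$ pairwise diverging sequences which are all mixtures of just $\kappa$ of them. Enumerate ${}^{<\kappa}2$ without repetitions as $\seq{\sigma_i}{i<\eta}$, in order of nondecreasing length. Then $\eta<\mu$ is a limit ordinal. By recursion on $i\le\eta$ we define decreasing conditions $L_i$ and, for all $x\in{}^\kappa2$, sequences $t^i_x\in L_i$ which increase with $i$. We maintain:
\begin{enumerate}
\item[(a)] if $\nu<\kappa$ and $x\rest\nu=y\rest\nu$, then $t^i_x=_{a_\nu}t^i_y$;
\item[(b)] $t^i_x$ depends only on $i$ and the set $\set{i'<i}{\sigma_{i'}\cat1\sub x}$.
\end{enumerate}
Start with $L_0=L^*$ and $t^0_x=t^*$.

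\emph{Successor stage.} Let $\sigma=\sigma_i$ have length $\rho$. By (b) and the order of the enumeration, $t^i_x$ has the same value $u$ for all $x\supseteq\sigma$. The condition $L_i$ forces that $u$ is not $a_\rho$-rigid. So there are $L_{i+1}\le L_i$, $\beta_i<\lambda$ and extensions $w_0=_{a_\rho}w_1$ of $u$ such that $L_{i+1}$ forces that $w_0,w_1$ are in $\dot\T$ and diverge at $\beta_i$. We may take the height of $L_{i+1}$ to be at least the length of $w_0$. Replacing $w_l$ by $w_l*w$ for one fixed $w\in L_{i+1}$, we may then assume $w_0,w_1\in L_{i+1}$. The height has increased, because $w_0\ne w_1$. Put
\[
t^{i+1}_x=\begin{cases}t^i_x*w_1&\text{if }\sigma\cat1\sub x,\\ t^i_x*w_0&\text{otherwise.}\end{cases}
\]
These sequences are in $L_{i+1}$ by (\ref{eq:splice}), and (b) is clear. For (a), suppose $x\rest\nu=y\rest\nu$. If $\rho<\nu$, then $t^i_x$ and $t^i_y$ receive the same tail. If $\nu\le\rho$, then their tails agree on $a_\rho\ge a_\nu$.

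\emph{Limit stage.} Let $t^i_x=\bigcup_{i'<i}t^{i'}_x$. Conditions (a) and (b) persist. The set
\[
Y=\set{t^i_x}{x\text{ is eventually }0}
\]
has size at most $\kappa$, so Lemma \ref{lm:extend}(ii) gives a lower bound $L_i\supseteq Y$. For an arbitrary $x$, let $x_\nu$ be $x\rest\nu$ followed by zeros. By (a), $t^i_x$ is the mixture of the sequences $t^i_{x_\nu}\in Y$ along $c_\nu=a_\nu\wedge\neg\bigvee_{\nu'<\nu}a_{\nu'}$. Hence $t^i_x\in L_i$ for every $x$.

This completes the construction. Choose $\beta<\lambda$ above all $\beta_i$, and force with $\bS$ below $L_\eta$. If $x\ne y$ have longest common initial segment $\sigma_i$, then $t^\eta_x$ and $t^\eta_y$ diverge at $\beta_i$. Extend each $t^\eta_x$ in $\T$ to decide $\dot b(\beta)$. This gives $2^\kappa=\lambda$ distinct nodes on level $\beta$ of a $\lambda$-tree, a contradiction.
\end{proof}

\subsection{The tree property is destroyed}

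\begin{lemma}\label{lm:aronszajn}
If a $\mu$-cc extension of $W[S]$ contains an active function $z$, then $\T^z=\set{t^z}{t\in\T}$ is a $\lambda$-Aronszajn tree in that extension.
\end{lemma}

\begin{proof}
The set $\T^z$ is a downward closed subtree of ${}^{<\lambda}2$ of height $\lambda$. Its levels have size at most $\mu$ by (\ref{eq:eval}).

For $\xi<\mu$, let $\chi_\xi\in{}^\mu2$ be the characteristic function of $\{\xi\}$, which we also view as an element of ${}^\mu\B$. Say that a binary sequence $v$ \emph{shows $\xi$ at $\alpha$} if $(v\rest\alpha)\cat\chi_\xi\sub v$.

\begin{Claim}\label{cl:show}
For every $F:\lambda\to\mu$ in $W[S]$ there is $L\in S$ such that, for every active $z$ and every $t\in L$, the sequence $t^z$ shows $F(\alpha)$ at some $\alpha$.
\end{Claim}

\begin{proof}
We argue by density. Let a name $\dot F$ and a condition $L_0$ be given, and choose $y_0\in L_0$. Suppose $y_n\in L_n$ and $L_n$ has height $\gamma_n$. By Lemma \ref{lm:extend}(i), extend $L_n$ to a condition containing $y_n\cat\chi_\xi$ for all $\xi<\mu$. Extend further to a condition $L_{n+1}$ which forces $\dot F(\gamma_n)=\xi_n$ for some $\xi_n$. Choose $y_{n+1}\in L_{n+1}$ extending $y_n\cat\chi_{\xi_n}$.

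Let $L$ be given by Lemma \ref{lm:extend}(ii) for $Y=\{\bigcup_ny_n\}$. For $t\in L$ and active $z$, the sequence $t^z$ shows $\xi_n$ at $\gamma_n$ for all but finitely many $n$.
\end{proof}

Let $\Q\in W[S]$ be $\mu$-cc. Suppose $q$ forces that $\dot z$ is active and that all initial segments of $\dot b:\lambda\to2$ are in $\T^{\dot z}$. For each $\alpha<\lambda$, there are at most $\kappa$ ordinals $\xi$ such that some $q'\le q$ forces that $\dot b$ shows $\xi$ at $\alpha$. Let $F(\alpha)<\mu$ differ from all of them. Then $F\in W[S]$, and $q$ forces that $\dot b$ does not show $F(\alpha)$ at any $\alpha$. This contradicts Claim \ref{cl:show}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:destroy}]
The model is $W[S]$. It has the stated cardinal arithmetic by Fact \ref{f:mitchell} and (\ref{eq:add}), and it satisfies $\TP(\lambda)$ by Lemma \ref{lm:tp}. Item (ii) is immediate from Lemma \ref{lm:aronszajn}.

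For (i), it remains to recall why an atomless ccc forcing adds a new subset of $\omega_1$, and hence an active function. Suppose some condition forces that no such subset is added. As antichains are countable, in the Boolean completion below this condition any $\omega_1$ maximal antichains have a common refinement. We can then build a refining sequence of $\omega_1+1$ maximal antichains in which every element is properly split at the next step. Above an element of the last antichain lies a strictly decreasing sequence of length $\omega_1$, contradicting the ccc.
\end{proof}

\section{Open questions}

We end with three problems which our arguments do not settle.

\medskip
{\bf Q1.} Does $\mathsf{PFA}$ imply that $\TP(\omega_2)$ holds in all ccc extensions? Our proof from Martin's Maximum uses $\SCC$ to add an envelope, and we do not know how to obtain one from $\mathsf{PFA}$ alone.

\medskip
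{\bf Q2.} Let $\kappa^{<\kappa}=\kappa$ be uncountable. Can $\Add(\kappa,1)$ destroy $\TP(\kappa^{++})$? This forcing adds no dominating function, so Theorem \ref{th:destroy}(ii) does not apply to it.

\medskip
{\bf Q3.} Can a Cohen real add a \emph{special} $\omega_2$-Aronszajn tree over a model of $\TP(\omega_2)$?

\end{document}
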